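\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,DIV=11]{typearea}
\usepackage{parskip,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ES}{E_{\mathrm{sym}}}
\newcommand{\EA}{E_{\mathrm{asym}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tod}{\downarrow}
\newcommand{\one}{\mathbf{1}_\Omega}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the reduced model for domain walls\\ with an asymmetric core and symmetric tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"oring, Ignat and Otto proved by $\Gamma$-convergence that, in a soft ferromagnetic film of critical thickness, the energy of a domain wall is the sum of the exchange energy of a divergence-free core and an explicit cost for two logarithmic tails. We give a short, self-contained proof of their full result. For compactness, we center the wall where the primitive of its sign-changing component is minimal, which replaces a concentration-compactness argument. The lower bound follows by testing the stray field with a difference of two arctangents. The recovery family is a convex combination of the core with the far field: one formula covers all core angles, and its stray-field energy is estimated by the product rule.
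\end{abstract}

{\small\textbf{Keywords:} $\Gamma$-convergence, domain wall, logarithmic cut-off, micromagnetics.\\
\textbf{MSC:} 49J45, 49S05, 78A30}

\section{Introduction}

\subsection{Model}
We work in the setting of D\"oring, Ignat and Otto \cite{DIO}. The cross-section of the film is the strip $\Omega=\R\times(-1,1)$, with points $x=(x_1,x_3)$ and halves $\Omega_\pm=\Omega\cap\{\pm x_1>0\}$. A magnetization is a map $m\in\dot H^1(\Omega,\Sp^2)$, that is, $|m|=1$ and $\nabla m\in L^2(\Omega)$. We write $m'=(m_1,m_3)$, and $\bar m(x_1)=\frac12\int_{-1}^1 m\,dx_3$ for the average over the thickness. The walls of angle $\theta\in[0,\pi]$ form the set
\[
X^\theta=\bigl\{m\in\dot H^1(\Omega,\Sp^2)\;\big|\; m-m_\theta^\pm\in L^2(\Omega_\pm)\bigr\},\qquad m_\theta^\pm=(\cos\theta,\pm\sin\theta,0).
\]
Fix $\alpha\in(0,\frac\pi2]$ and $\lambda>0$, and put $\ba=(\cos\alpha,0)$. For $\eta\in(0,1)$, the energy of $m\in X^\alpha$ is
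\begin{equation}\label{eq:energy}
E_\eta(m)=\int_\Omega|\nabla m|^2dx+\lambda\ln\tfrac1\eta\int_{\R^2}|h(m)|^2dx+\eta\int_\Omega|m'-\ba|^2dx .
\end{equation}
The three terms are the exchange, stray-field and anisotropy energies. The stray field $h=h(m)\in L^2(\R^2,\R^2)$ is determined by
\begin{equation}\label{eq:maxwell}
\nabla\cdot(h+m'\one)=0,\qquad\nabla\times h=0\qquad\text{in }\mathcal D'(\R^2).
\end{equation}
Weak (strong) convergence in $\dot H^1(\Omega)$ means convergence in $L^2_{\mathrm{loc}}$ together with weak (strong) convergence of the gradients in $L^2(\Omega)$.

\subsection{Results}
Call a magnetization \emph{stray-field free} if $\nabla\cdot(m'\one)=0$ in $\mathcal D'(\R^2)$; equivalently, $\nabla\cdot m'=0$ in $\Omega$ and $m_3=0$ on $\partial\Omega$. Integrating in $x_3$ shows that $\bar m_1$ is then constant, and we define the core angle $\theta_m\in[0,\pi]$ by $\bar m_1\equiv\cos\theta_m$. If $\theta_m\in\{0,\pi\}$, then $|m|=1$ forces $m\equiv\pm\mathbf e_1$. The limit space and the limit energy are
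\begin{gather*}
X_0=\bigl\{m\in\dot H^1(\Omega,\Sp^2)\;\big|\; m\text{ is stray-field free and }m\in X^{\theta_m}\bigr\},\\
E_0(m)=\int_\Omega|\nabla m|^2dx+2\pi\lambda\,(\cos\theta_m-\cos\alpha)^2 .
\end{gather*}
The main result of \cite{DIO} is the $\Gamma$-convergence of $E_\eta$ to $E_0$. It consists of Proposition~\ref{prop:comp}, Theorems~\ref{thm:lb} and~\ref{thm:ub}, and Corollary~\ref{cor} below. We prove all four without using any result of \cite{DIO}.

\begin{prop}[Compactness]\label{prop:comp}
After translating in $x_1$ and passing to a subsequence, the following holds.
\begin{enumerate}
\item If $m_\eta\in X^\alpha$ and $E_\eta(m_\eta)$ is bounded as $\eta\tod0$, then $m_\eta\wto m\in X_0$ in $\dot H^1(\Omega)$.
\item If $\eta$ is fixed, $m_k\in X^\alpha$ and $E_\eta(m_k)$ is bounded, then $m_k\wto m\in X^\alpha$ in $\dot H^1(\Omega)$ and $h(m_k)\wto h(m)$ in $L^2(\R^2)$.
\item If $m_k\in X_0$ and $\int_\Omega|\nabla m_k|^2dx$ is bounded, then $m_k\wto m\in X_0$ in $\dot H^1(\Omega)$ and $\theta_{m_k}\to\theta_m$.
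\end{enumerate}
\end{prop}

The difficulty is to choose translations for which the sign change of $m_2$ survives in the limit. We call a magnetization \emph{centered} if the oriented integral of $\bar m_2$ satisfies
\begin{equation}\label{eq:centered}
\int_0^s\bar m_2\,dx_1\ge0\qquad\text{for all }s\in\R .
\end{equation}
This condition is closed under weak convergence, and it encodes the sign change:

\begin{lem}\label{lem:center}
Let $\theta\in(0,\pi)$ and $m\in\dot H^1(\Omega,\Sp^2)$.
\begin{enumerate}
\item If $m\in X^\theta$, then some translate of $m$ is centered.
\item If $m$ is centered and $m'-(\cos\theta,0)\in L^2(\Omega)$, then $m\in X^\theta$.
\item If $m$ is centered and stray-field free, then $m\in X_0$.
\end{enumerate}
\end{lem}

The two energy bounds are as follows.

\begin{thm}[Lower bound]\label{thm:lb}
If $m_\eta\in X^\alpha$ and $m_\eta\wto m\in X_0$ in $\dot H^1(\Omega)$, then
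\[
\liminf_{\eta\tod0}E_\eta(m_\eta)\ge E_0(m).
\]
\end{thm}

\begin{thm}[Upper bound]\label{thm:ub}
Every $m\in X_0$ is the strong $\dot H^1(\Omega)$-limit of a family $m_\eta\in X^\alpha$ with
\[
\limsup_{\eta\tod0}E_\eta(m_\eta)\le E_0(m).
\]
\end{thm}

Together they give the reduced model for the wall energy.

\begin{cor}\label{cor}
For $\theta\in[0,\pi]$ let
\[
\EA(\theta)=\min_{m\in X_0,\ \theta_m=\theta}\int_\Omega|\nabla m|^2dx,\qquad
\ES(\alpha-\theta)=2\pi(\cos\theta-\cos\alpha)^2 .
\]
Then
\begin{equation}\label{eq:reduced}
\lim_{\eta\tod0}\min_{X^\alpha}E_\eta=\min_{X_0}E_0=\min_{\theta\in[0,\pi]}\bigl(\EA(\theta)+\lambda\ES(\alpha-\theta)\bigr).
\end{equation}
All these minima are attained, the last one at some $\theta\in[0,\frac\pi2]$. If $m_\eta\in X^\alpha$ and $E_\eta(m_\eta)\to\min_{X_0}E_0$, then, up to translations, $\{m_\eta\}_{\eta\tod0}$ is relatively compact for strong convergence in $\dot H^1(\Omega)$, and its accumulation points in $X_0$ minimize $E_0$.
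\end{cor}

\subsection{Comparison with the original proof}
The only earlier proof known to us is that of \cite{DIO}. We indicate what changes and what we borrow.

{\bf Compactness}. In \cite[Lemma~1]{DIO}, the translations are found by contradiction, through an inductive construction of arbitrarily many distant zeros of $\bar m_2$ and a diagonal argument. (See \cite[Section~3.2]{IMon} for a related problem with a fixed double-well potential.) Here each magnetization is translated to a minimum point of the primitive of $\bar m_2$, independently of the rest of the sequence. The discrete form of this device, starting a sequence where its partial sums are smallest, is familiar from the cycle lemma of \cite{DM}. The integrability argument in Lemma~\ref{lem:center}(ii) and (iii) follows \cite[Section~3.1]{DIO}.

{\bf Lower bound}. We keep the duality argument of \cite{DIO}, which goes back to \cite{Otto}. Our test function is explicit in the whole plane, so no harmonic extension or $\dot H^{1/2}$-estimate is needed. It is built from the polar angle, which is known to describe the stray-field potential of a N\'eel wall (see e.g.\ \cite{IMos}).

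{\bf Upper bound}. In \cite{DIO}, the core is cut along two segments of small energy and joined to one-dimensional tails through interpolation layers. Exchange and stray-field energy are then estimated region by region, and the angles $\theta_m\in\{0,\pi\}$ need a different construction. We set instead
\[
m'_\eta=(1-t)\,m'+t\,\ba ,
\]
where $t$ is a logarithmic cut-off, and recover $m_{2,\eta}$ from $|m_\eta|=1$. There is no interpolation layer, and the formula works for every $\theta_m$. The constant $2\pi$ comes from the capacity of an annulus. The logarithmic profile is that of \cite{Ign,DIO}. We also retain from \cite{DIO} a choice of two segments, used here only to fix a sign, and the quadratic onset of the profile, used there for $\theta_m\in\{0,\pi\}$. We control the square root defining $m_{2,\eta}$ by writing it as the length of a vector, as in the convexity inequality for gradients \cite[Theorem~7.8]{LL}.

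\subsection{Structure of the paper}
Section~\ref{sec:physics} recalls the origin of the model and two standard inequalities for the stray field. Section~\ref{sec:comp} treats compactness and existence of minimizers. Section~\ref{sec:proof} proves the two bounds and the corollary. The Appendix shows that every core angle occurs in $X_0$; this is needed only for $\EA(\theta)$ to be finite.

We write $L=\ln\frac1\eta$ and $\nabla^\perp=(\partial_{x_3},-\partial_{x_1})$. The norm $\|\cdot\|$ is that of $L^2(\R^2)$, a dot denotes the derivative of a function of one variable, and $C$ depends only on $\alpha$.

\section{Physical background}\label{sec:physics}

{\bf Symmetric and asymmetric walls}. Very thin films favor the symmetric N\'eel wall, whose energy is mostly that of the stray field of two logarithmic tails \cite{Mel,Ign}. Thicker films favor asymmetric walls, which avoid a stray field and pay exchange energy instead \cite[Section~3.6.4]{HS}. Otto \cite{Otto} identified the thickness at which the two costs are comparable. The functional \eqref{eq:energy} is the rescaled Landau--Lifshitz energy in that regime \cite[Section~2]{DIO}. D\"oring and Ignat \cite{DI} combined \eqref{eq:reduced} with an expansion of $\EA$ at $\theta=0$ to describe the bifurcation between the two wall types.

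{\bf Stray field}. For any magnetization $m$ put
\[
f(m)=(m'-\ba)\one,\qquad\text{so that }|f(m)|\le2 .
\]
By the Helmholtz decomposition, $L^2(\R^2,\R^2)$ is the orthogonal sum of its curl-free and its divergence-free fields. Let $m\in X^\alpha$, so that $f(m)\in L^2$. Since $\ba\one$ is divergence-free, \eqref{eq:maxwell} says that $-h(m)$ is the curl-free part of $f(m)$. Hence
\begin{align}
\Bigl|\int_{\Omega}f(m)\cdot\nabla\zeta\,dx\Bigr|&\le\|h(m)\|\,\|\nabla\zeta\|&&\text{for Lipschitz $\zeta$ with }\nabla\zeta\in L^2(\R^2),\label{eq:hlow}\\
\|h(m)\|&\le\|f(m)-\nabla^\perp\xi\|&&\text{for Lipschitz $\xi$ with compact support.}\label{eq:hup}
\end{align}
These are the classical bounds by scalar and vector potentials; see \cite{DMRS} for a recent account.

\section{Compactness and existence of minimizers}\label{sec:comp}

\subsection{Compactness}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
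(i) By the Cauchy--Schwarz inequality, $\int_0^s\bar m_2\,dx_1=|s|\sin\theta+O(|s|^{1/2})\to+\infty$ as $|s|\to\infty$. So this function of $s$ has a global minimum point. Translate that point to the origin.

(ii) Since $|m|=1$,
\[
\sin\theta\,\bigl||m_2|-\sin\theta\bigr|\le\bigl|m_2^2-\sin^2\theta\bigr|=\bigl||m'|^2-\cos^2\theta\bigr|\le2\,|m'-(\cos\theta,0)|\in L^2(\Omega).
\]
Poincar\'e's inequality in $x_3$ gives $m_2-\bar m_2\in L^2(\Omega)$. Thus $|\bar m_2|-\sin\theta$ lies in $L^2(\R)$. So does its derivative, hence it tends to $0$ at infinity. Being continuous, $\bar m_2$ therefore has a limit in $\{-\sin\theta,\sin\theta\}$ at each end of $\R$. By \eqref{eq:centered}, the limit is positive at $+\infty$ and negative at $-\infty$. Hence $\bar m_2=\sgn(x_1)|\bar m_2|$ for large $|x_1|$, and $m_2\mp\sin\theta\in L^2(\Omega_\pm)$ follows.

(iii) If $\theta_m\in\{0,\pi\}$, then $m\equiv\pm\mathbf e_1\in X_0$. Otherwise apply (ii): since $\bar m_1=\cos\theta_m$ and $m_3=0$ on $\partial\Omega$, Poincar\'e's inequalities in $x_3$ give $m'-(\cos\theta_m,0)\in L^2(\Omega)$.
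\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Center every member of the sequence by Lemma~\ref{lem:center}(i); the constants $\pm\mathbf e_1$ are already centered. The exchange energies are bounded, so by Rellich's theorem a subsequence converges weakly in $\dot H^1(\Omega)$ and a.e.\ to a magnetization $m$. By dominated convergence, $m$ is centered.

In case (i) we have $\|h(m_\eta)\|\to0$, so $m$ is stray-field free by \eqref{eq:maxwell}. In case (iii), $m$ is stray-field free because every $m_k$ is, and $\cos\theta_{m_k}=\bar m_{1,k}\to\bar m_1=\cos\theta_m$. In both cases $m\in X_0$ by Lemma~\ref{lem:center}(iii).

In case (ii), $f(m_k)$ is bounded in $L^2$, so $f(m)\in L^2$ and $f(m_k)\wto f(m)$. Lemma~\ref{lem:center}(ii) gives $m\in X^\alpha$, and taking curl-free parts gives $h(m_k)\wto h(m)$.
\end{proof}

\begin{rem}
Although we do not need it, centering also proves \cite[Lemma~1]{DIO}. That lemma concerns continuous $u_k\colon\R\to\R$ with $\int\dot u_k^2\le M$ and $\limsup_{-\infty}u_k<0<\liminf_{+\infty}u_k$. It provides zeros $z_k$ such that a subsequence of $u_k(\cdot+z_k)$ converges locally uniformly to some $u$ with $\limsup_{-\infty}u\le0\le\liminf_{+\infty}u$.

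If for every $n$ infinitely many $u_k$ have a zero $z$ with $\int_{z-n}^{z+n}\dot u_k^2\le\frac1n$, we obtain the limit $u\equiv0$. Otherwise there is $n$ such that, for large $k$, any $2n$-separated set of zeros of $u_k$ has at most $nM$ elements. Let $z_k$ minimize the primitive of $u_k$, and let $u$ be a limit given by the Arzel\`a--Ascoli theorem; then $\int_0^su\ge0$ for all $s$. By the bound on the zeros, $u\ge0$ near $+\infty$ or $u\le0$ near $+\infty$. In the second case $u$ is integrable there and uniformly continuous, so it tends to $0$. The end $-\infty$ is treated in the same way.
\end{rem}

\subsection{Existence of minimizers}\label{sec:min}
By the Appendix, the sets $\{m\in X_0\mid\theta_m=\theta\}$ are non-empty, and hence so are $X_0$ and $X^\alpha$. The functionals $E_\eta$, $E_0$ and $\int_\Omega|\nabla m|^2dx$ are translation invariant, and lower semicontinuous along the sequences provided by Proposition~\ref{prop:comp}(ii) and (iii). By the direct method, $\min_{X^\alpha}E_\eta$, $\min_{X_0}E_0$ and $\EA(\theta)$ are attained.

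\section{Proof of $\Gamma$-convergence}\label{sec:proof}
In this section, $m\in X_0$ denotes the limit configuration and $c=\cos\theta_m-\cos\alpha$.

\subsection{Lower bound. Proof of Theorem~\ref{thm:lb}}
We may restrict ourselves to a sequence $\eta\tod0$ along which $E_\eta(m_\eta)\le M<\infty$. The exchange energy is weakly lower semicontinuous, so it suffices to prove
\begin{equation}\label{eq:straylow}
\liminf_{\eta\tod0}L\,\|h(m_\eta)\|^2\ge2\pi c^2 .
\end{equation}

\textbf{Step 1:} \textit{The test function.} For $r\ge1$ let
\[
\zeta_r(x)=\arctan\frac{x_1}{\max\{|x_3|,r\}} .
\]
Then $\nabla\zeta_r=\bigl(\frac r{r^2+x_1^2},0\bigr)$ for $|x_3|<r$, and $|\nabla\zeta_r|=\frac1{|x|}$ for $|x_3|>r$. Thus
\[
\int_\R|\nabla\zeta_r|^2dx_1=\frac\pi{2r}\quad\text{if }|x_3|<r,\qquad
\int_\R|\nabla\zeta_r|^2dx_1=\frac\pi{|x_3|}\quad\text{if }|x_3|>r .
\]
Take $R=L/\eta$ and $\zeta=\zeta_1-\zeta_R$. Since $\zeta=0$ for $|x_3|\ge R$, the triangle inequality in $L^2(\{|x_3|<R\})$ gives
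\[
\|\nabla\zeta\|\le\sqrt{\pi+2\pi\ln R}+\sqrt\pi=(1+o(1))\sqrt{2\pi L}.
\]

\textbf{Step 2:} \textit{Duality.} Write $\zeta_1=\zeta+\zeta_R$. For the first term use \eqref{eq:hlow}. For the second, use $\|f(m_\eta)\|^2\le M/\eta$ and $\int_\Omega|\nabla\zeta_R|^2dx=\pi/R$. This yields
\[
\Bigl|\int_\Omega\frac{m_{1,\eta}-\cos\alpha}{1+x_1^2}\,dx\Bigr|
=\Bigl|\int_\Omega f(m_\eta)\cdot\nabla\zeta_1\,dx\Bigr|
\le(1+o(1))\sqrt{2\pi L}\,\|h(m_\eta)\|+\sqrt{\frac{\pi M}L}.
\]
The functions $m_{1,\eta}$ are bounded and converge to $m_1$ in $L^2_{\mathrm{loc}}$, and $\bar m_1\equiv\cos\theta_m$. So the left-hand side tends to $2\pi|c|$, and \eqref{eq:straylow} follows. \qed

\subsection{Upper bound. Proof of Theorem~\ref{thm:ub}}
It suffices to define $m_\eta$ for small $\eta$. Put $\ell=L-\ln L\ge1$, so that $\ell/L\to1$ and $\eta e^\ell=1/L$.

\textbf{Step 1:} \textit{The cut-off.} For all $b>0$ outside a set of finite measure, the traces of $m_2$ satisfy
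\begin{equation}\label{eq:sign}
m_2(-b,\cdot)\le0\le m_2(b,\cdot)\qquad\text{on }(-1,1).
\end{equation}
Indeed, if $\sin\theta_m=0$, then $m_2\equiv0$. Otherwise, note that $m_2\mp\sin\theta_m\in H^1(\Omega_\pm)$. By Fubini's theorem and the embedding $H^1(-1,1)\subset L^\infty(-1,1)$, the functions $b\mapsto\|m_2(\pm b,\cdot)\mp\sin\theta_m\|_{L^\infty}$ belong to $L^2(0,\infty)$. So they exceed $\sin\theta_m$ only on a set of finite measure.

For small $\eta$ we can therefore pick $b\in[\sqrt\ell,2\sqrt\ell]$ satisfying \eqref{eq:sign}. Define $t\colon\R^2\to[0,1]$ by
\[
t(x)=\tau\bigl((|x|-2b)_+\bigr),\qquad\tau(r)=\min\Bigl\{1,\frac{\ln(1+r^2)}{2\ell}\Bigr\}.
\]
Then $t=0$ near $[-b,b]\times[-1,1]$, and $t=1$ for $|x|\ge2b+e^\ell$. Where $0<\tau<1$, we have $\dot\tau=\frac r{\ell(1+r^2)}$ and $\tau\ge\frac{r^2}{2\ell(1+r^2)}$. Hence, for a.e.\ $r>0$,
\[
\Bigl(\frac{d\sqrt\tau}{dr}\Bigr)^2\le\frac1{2\ell(1+r^2)},\qquad
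\dot\tau^2\le\frac1{\ell^2(1+r^2)},\qquad
r\dot\tau^2\le\frac{\dot\tau}\ell .
\]
In particular $\sqrt t$ is Lipschitz. Since $\int_\Omega\bigl(1+(|x|-2b)_+^2\bigr)^{-1}dx\le2(4b+\pi)$ and $\int_0^\infty\dot\tau\,dr=1$, we obtain
\begin{gather}
\int_\Omega|\nabla\sqrt t|^2dx+\ell\int_\Omega|\nabla t|^2dx\le\frac{Cb}\ell=o(1),\label{eq:strip}\\
\ell\int_{\R^2}|\nabla t|^2dx=2\pi\ell\int_0^\infty\dot\tau^2\,(r+2b)\,dr\le2\pi+\frac{Cb}\ell=2\pi+o(1).\label{eq:plane}
\end{gather}

\textbf{Step 2:} \textit{Definition and strong convergence of $m_\eta$.} The unit disc is convex, so we may define $m_\eta\colon\Omega\to\Sp^2$ by
\[
m'_\eta=(1-t)\,m'+t\,\ba,\qquad
m_{2,\eta}=\begin{cases}m_2,&|x_1|\le b,\\[2pt]\sgn(x_1)\sqrt{1-|m'_\eta|^2},&|x_1|>b.\end{cases}
\]
Thus $m_\eta=m$ for $|x_1|\le b$, and $m_\eta=m_\alpha^\pm$ for $\pm x_1\ge2b+e^\ell$. Subtracting $|m'_\eta|^2$ from $1=((1-t)+t)^2$ gives
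\[
1-|m'_\eta|^2=(1-t)^2m_2^2+t\,w,\qquad w=2(1-t)(1-m_1\cos\alpha)+t\sin^2\alpha .
\]
Here $w$ is a polynomial in $(m_1,t)$, and $w\ge\sin^2\alpha>0$ on $[-1,1]\times[0,1]$ because $2(1-\cos\alpha)\ge\sin^2\alpha$. Therefore
\[
\sqrt{1-|m'_\eta|^2}=\bigl|\bigl((1-t)\,m_2,\ \sqrt t\,\sqrt w\bigr)\bigr|
\]
is a Lipschitz function of $(m,\sqrt t)$, with a constant depending only on $\alpha$. By the chain rule,
\[
|\nabla m_\eta|\le C\bigl(|\nabla m|+|\nabla\sqrt t|\bigr)\qquad\text{on }\Omega\cap\{|x_1|>b\}.
\]
Near the segments $\{\pm b\}\times(-1,1)$ we have $t=0$. So the outer traces of $m_{2,\eta}$ there are $\pm|m_2(\pm b,\cdot)|$, and by \eqref{eq:sign} they agree with the inner ones. Hence $m_\eta\in X^\alpha$. Since $b\to\infty$, we have $m_\eta\to m$ in $L^2_{\mathrm{loc}}$ and, by \eqref{eq:strip},
\begin{equation}\label{eq:exch}
\int_\Omega|\nabla m_\eta-\nabla m|^2dx\le C\int_{\Omega\cap\{|x_1|>b\}}|\nabla m|^2dx+C\int_\Omega|\nabla\sqrt t|^2dx\to0 .
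\end{equation}

\textbf{Step 3:} \textit{Stray-field energy.} The bounded field $f(m)$ is divergence-free in $\R^2$, so $f(m)=\nabla^\perp\psi$ for a Lipschitz function $\psi$. This function is constant above $\Omega$ and constant below $\Omega$, and the two values differ by $\int_{-1}^1(m_1-\cos\alpha)\,dx_3=2c$. We normalize it so that $\psi=\pm c$ for $\pm x_3\ge1$. Then $|\psi|\le|c|+2\le4$ in $\Omega$. The product rule gives
\[
f(m_\eta)=(1-t)\nabla^\perp\psi=\nabla^\perp\bigl((1-t)\psi\bigr)+\psi\,\nabla^\perp t .
\]
Apply \eqref{eq:hup} with $\xi=(1-t)\psi$, and then \eqref{eq:plane} and \eqref{eq:strip}:
\begin{equation}\label{eq:strayup}
L\,\|h(m_\eta)\|^2\le L\,\|\psi\nabla t\|^2\le c^2L\int_{\R^2}|\nabla t|^2dx+16L\int_\Omega|\nabla t|^2dx\le2\pi c^2+o(1).
\end{equation}

\textbf{Step 4:} \textit{Anisotropy energy and conclusion.} Since $|m'_\eta-\ba|\le2$, and $m'_\eta=\ba$ for $|x_1|\ge2b+e^\ell$,
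\[
\eta\int_\Omega|m'_\eta-\ba|^2dx\le16\,\eta\,(2b+e^\ell)=32\,\eta b+\frac{16}L\to0 .
\]
Together with \eqref{eq:exch} and \eqref{eq:strayup}, this proves Theorem~\ref{thm:ub}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Minimizers exist by Section~\ref{sec:min}. Theorem~\ref{thm:ub}, applied to a minimizer of $E_0$, gives $\limsup_{\eta\tod0}\min E_\eta\le\min E_0$. Proposition~\ref{prop:comp}(i) and Theorem~\ref{thm:lb}, applied to minimizers of $E_\eta$, give $\liminf_{\eta\tod0}\min E_\eta\ge\min E_0$. The second equality in \eqref{eq:reduced} follows by minimizing $E_0$ first at fixed $\theta_m$. If $\theta_m>\frac\pi2$, then $(-m_1,m_2,-m_3)\in X_0$ has core angle $\pi-\theta_m$, and its energy is at most $E_0(m)$ because $\cos\alpha\ge0$. So some optimal angle lies in $[0,\frac\pi2]$.

Now let $E_\eta(m_\eta)\to\min E_0$. By Proposition~\ref{prop:comp}(i), every sequence $\eta\tod0$ has a subsequence along which translates of $m_\eta$ converge weakly to some $m\in X_0$. For any such limit, \eqref{eq:straylow} yields
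\[
\int_\Omega|\nabla m|^2dx\le\limsup_{\eta\tod0}\int_\Omega|\nabla m_\eta|^2dx\le\min_{X_0}E_0-2\pi\lambda c^2\le\int_\Omega|\nabla m|^2dx .
\]
Equality holds throughout, so $m$ minimizes $E_0$ and the convergence is strong.
\end{proof}

\appendix
\section*{Appendix}
\section{Construction of a stray-field free wall of arbitrary angle}
We follow the plan of \cite[Appendix~A]{DIO}: a smoothed vortex is joined slowly to the far field. The implicitly defined family of ellipses used there is replaced by the explicit function \eqref{eq:s}.

\begin{prop}
For every $\theta\in[0,\pi]$ there is $m\in X_0$ with $\theta_m=\theta$.
\end{prop}

\begin{proof}
For $\theta\in\{0,\pi\}$ take $m=\pm\mathbf e_1$. Otherwise let $\kappa=\cos\theta\in(-1,1)$, $y=x_3+\kappa$ and $\psi_{\mathrm{out}}=1+\kappa x_3$. On $\partial\Omega$ we have $\psi_{\mathrm{out}}=|y|\ge1-|\kappa|$.

\textbf{Step 1:} \textit{The vortex.} Choose a smooth $\omega\colon\R\to[0,1]$ with $\omega=1$ near $0$, $y\dot\omega(y)\le0$, and $\omega(y)=0$ for $|y|\ge1-|\kappa|$. Next choose $\varphi\in C_c^\infty((-1,1))$ with $\varphi(x_1)=x_1$ near $0$ and $|\dot\varphi|\le1$, so small that $\varphi(x_1)^2|\dot\omega(y)|\le2|y|$ for all $x_1$ and $y$. Set
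\begin{equation}\label{eq:s}
s=\sqrt{\varphi(x_1)^2\omega(y)+y^2}.
\end{equation}
Where $s>0$, we have $s\nabla s=(\varphi\dot\varphi\omega,\ y+\frac12\varphi^2\dot\omega)$. The squares of the two components are at most $\varphi^2\omega$ and $y^2$, so $|\nabla s|\le1$.

Fix $r\in(0,1-|\kappa|)$ such that $s=|(x_1,y)|$ for $|(x_1,y)|\le2r$. Let $\gamma$ be the line $\{x_1=0\}$, with the segment $|y|<r$ replaced by a half of the circle $|(x_1,y)|=r$. On $\gamma$ we have $s\ge r$ and $|\nabla s|=1$. Take a smooth $\rho$ that is constant near $0$, with $0\le\dot\rho\le1$ and $\rho(s)=s$ for $s\ge r$. Then $\psi_{\mathrm{in}}=\rho(s)$ is smooth in $\R^2$, and $|\nabla\psi_{\mathrm{in}}|\le1$ with equality on $\gamma$. Moreover, $\psi_{\mathrm{in}}=\psi_{\mathrm{out}}$ on $\partial\Omega$, and $\psi_{\mathrm{in}}$ depends only on $x_3$ for $|x_1|\ge1$.

\textbf{Step 2:} \textit{The far field.} Let $K=\sup_{|x_3|\le2}|\psi_{\mathrm{in}}-\psi_{\mathrm{out}}|<\infty$. Choose a smooth $\beta=\beta(x_1)\in[0,1]$ with $\beta=0$ on $[-1,1]$, $\beta=1$ for large $|x_1|$, and $2K|\dot\beta|\le\sin\theta$. Put
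\[
\psi=(1-\beta^2)\psi_{\mathrm{in}}+\beta^2\psi_{\mathrm{out}} .
\]
For $|x_1|\ge1$ and $|x_3|\le2$ we have $(\partial_{x_1}\psi)^2\le\beta^2\sin^2\theta$ and, by convexity, $(\partial_{x_3}\psi)^2\le1-\beta^2+\beta^2\cos^2\theta$. Hence $|\nabla\psi|\le1$ on all of $\{|x_3|\le2\}$, with equality on $\gamma$.

\textbf{Step 3:} \textit{The magnetization.} On $\Omega$ let $m'=\nabla^\perp\psi$ and $m_2=\pm\sqrt{1-|\nabla\psi|^2}$, with the sign $+$ to the right of $\gamma$ and $-$ to the left. Then $\nabla\cdot m'=0$, $m_3=0$ on $\partial\Omega$, and $m=m_\theta^\pm$ for large $\pm x_1$. It remains to check that $m_2$ is Lipschitz, which is Glaeser's inequality \cite{Gl}. Multiplying $1-|\nabla\psi|^2$ by a cut-off in $x_3$, we extend it from $\Omega$ to a smooth function $g\ge0$ on $\R^2$ with $|D^2g|\le B$ for some $B>0$. Taylor's formula gives
\[
0\le g\bigl(x-\tfrac1B\nabla g(x)\bigr)\le g(x)-\tfrac1{2B}|\nabla g(x)|^2 .
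\]
Thus $|\nabla\sqrt{g+\varepsilon}|^2\le B/2$ for all $\varepsilon>0$, and $\sqrt g$ is Lipschitz. Since $g$ vanishes on $\gamma$, the function $m_2$ is Lipschitz as well.
\end{proof}

\end{document}
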